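\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\H{\mathbb{H}}
\newcommand{\wR}{\widehat{\mathbb{R}}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\QM}{\widetilde M_k^{\le p}}

\begin{document}
\title[Valence formulas for quasimodular forms]{Polymorphic functions and valence formulas for quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a valence formula for quasimodular forms of any weight and depth on any cofinite Fuchsian group with a cusp. It gives the asymptotic number of zeros of such a form, in particular of critical points of a modular form. The zeros equidistribute on the real locus of a polymorphic function. We also show that, as the depth grows, the largest possible number of zeros in a fixed disk $|q|<r$ is asymptotic to the dimension of the space of forms, but exceeds it by an unbounded amount. This answers a question of van Ittersum and Ringeling in the negative, for forms with complex coefficients.
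\end{abstract}

\maketitle

\section{Introduction}

The zeros of a modular form are counted by the valence formula. For its critical points, and more generally for the zeros of a quasimodular form, the count changes from one fundamental domain to the next. It has been carried out only for particular classes of forms (see \cite{CL19, GO22, IR22, CL24}). M.~Bonk \cite{Bo25} located the critical points of the Eisenstein series $E_2$, $E_4$, $E_6$ by identifying certain polymorphic functions as conformal maps of circular arc triangles, and he asked for a more systematic theory.

In this paper we use the polymorphic function of an arbitrary quasimodular form to count its zeros, without knowing this function explicitly. There are two regimes. If the form is fixed and we approach the real axis, then the number of zeros is governed by the weight. If the region is fixed and the form varies in a space of large depth, then the maximal number of zeros is governed by the dimension of this space. We find the exact leading term in both regimes.

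Let $\H$ be the upper half-plane, $\wR\coloneqq\R\cup\{\infty\}$, and $q\coloneqq e^{2\pi i\tau}$ for $\tau\in\H$. Throughout, $\Ga\subseteq\PSL_2(\R)$ is a Fuchsian group such that $S\coloneqq\Ga\backslash\H$ has finite hyperbolic area $A$, and such that the stabilizer $\Ga_\infty$ of $\infty$ is generated by $\tau\mapsto\tau+1$. For each cusp of $S$ we fix a \emph{scaling map} $\sigma\in\PSL_2(\R)$. This means that $\sigma\infty$ represents the cusp and that the stabilizer of $\infty$ in $\sigma^{-1}\Ga\sigma$ is $\Ga_\infty$. Zeros are always counted with multiplicity.

Let $k\ge0$ be even. An element $g\tau=(a\tau+b)/(c\tau+d)$ of $\PSL_2(\R)$ acts on polynomials $F(\tau,X)$ in $X$, with coefficients holomorphic in $\tau\in\H$, by
\[
(F|g)(\tau,X)\coloneqq(c\tau+d)^{-k}F\big(g\tau,\,(c\tau+d)^2X-c(c\tau+d)\big).
\]
Suppose that $F$ has degree at most $p$, that $F|\ga=F$ for all $\ga\in\Ga$, and that at each cusp the coefficients of $F|\sigma$ are power series in $q$. Then $f(\tau)\coloneqq F(\tau,0)$ is a \emph{quasimodular form of weight $k$ and depth at most $p$}, and $f$ determines $F$. We denote the complex vector space of these forms by $\QM$. For $f\ne0$ let $m_\sigma$ be the largest integer such that $q^{m_\sigma}$ divides $F|\sigma$, and let $m(f)$ be the sum of the numbers $m_\sigma$ over the cusps of $S$.

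For $\Ga=\PSL_2(\Z)$ we have $A=\pi/3$, the form $f$ is a weighted homogeneous polynomial in $E_2,E_4,E_6$, and $F$ arises by replacing $E_2$ with $E_2-6iX/\pi$. Here $m(f)$ is the exponent of the highest power of the discriminant $\Delta$ that divides $f$.

We set
\[
F_\la(\tau)\coloneqq F\Big(\tau,\frac1{\tau-\la}\Big),\qquad F_\infty\coloneqq f .
\]
The solutions $\la=s(\tau)$ of $F_\la(\tau)=0$ define the \emph{polymorphic function} of $f$. It is multivalued in general and satisfies $s\circ\ga=\ga\circ s$ for $\ga\in\Ga$. If $f=h'$ for a modular form $h$ of weight $l>0$, then $s=\tau+lh/h'$. For $f=E_2',E_4',E_6'$ we get the functions $s_2,s_4,s_6$ of \cite{Bo25}.

With the Poisson kernel $P(\tau,\la)\coloneqq\im(\tau)/(\pi|\tau-\la|^2)$ we define a measure $\mu_f$ on $\H$ by
\begin{equation}\label{eq:mu}
\int\varphi\,d\mu_f\coloneqq\int_\R\ \sum_{F_\la(\tau)=0}\varphi(\tau)P(\tau,\la)\,d\la .
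\end{equation}
It has atoms at the common zeros of the coefficients of $F$. The rest of it lies on the \emph{real locus} of $s$: each arc on which a branch of $s$ is real carries the measure
\begin{equation}\label{eq:dens}
\frac{\im(\tau)\,|s'(\tau)|}{\pi|\tau-s(\tau)|^2}\,|d\tau| .
\end{equation}
The measure $\mu_f$ is $\Ga$-invariant, and we use the same symbol for the induced measure on $S$. As usual, an atom at an elliptic point is then divided by the order of the stabilizer.

\begin{thm}\label{thm:val}
For every non-zero quasimodular form $f$ of weight $k$ we have
\[
\mu_f(S)+m(f)=\frac{kA}{4\pi}.
\]
\end{thm}

In depth $0$ this is the classical valence formula. The next statement shows that $\mu_f$ describes the actual zeros of $f$. Let $N_f(y)$ be the number of zeros of $f$ with $0\le\re(\tau)<1$ and $\im(\tau)\ge y$.

\begin{thm}\label{thm:count}
Let $f$ be a non-zero quasimodular form of weight $k$. For every bounded interval $I$ and every bounded continuous function $\chi$ on $S$,
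\begin{equation}\label{eq:equi}
\lim_{y\to0}\ y\sum_{\substack{f(\tau)=0\\ \re(\tau)\in I,\ \im(\tau)\ge y}}\chi(\tau)=\frac{|I|}{A}\int_S\chi\,d\mu_f .
\end{equation}
In particular, $yN_f(y)\to k/(4\pi)-m(f)/A$. If $\Ga=\PSL_2(\Z)$, then
\begin{equation}\label{eq:err}
N_f(y)=\frac{k-12m(f)}{4\pi y}+O_f\big(y^{-1/2}\log^{3/2}(1/y)\big)\quad\text{as }y\to0.
\end{equation}
\end{thm}

\begin{cor}\label{cor:eis}
Let $k\ge2$ be even and $n\ge0$. Then the $n$th derivative of $E_k$ has
\[
\frac{k+2n}{4\pi y}+O_{k,n}\big(y^{-1/2}\log^{3/2}(1/y)\big)
\]
zeros with $0\le\re(\tau)<1$ and $\im(\tau)\ge y$.
\end{cor}

For the second regime we regard quasimodular forms as functions of $q$ in the unit disk. Let $k\ge2p$ and $D\coloneqq\dim\QM$. For $0<r<1$ let $\nu_{k,p}(r)$ be the largest number of zeros that a non-zero element of $\QM$ has in $\{|q|<r\}$. Linear algebra gives $\nu_{k,p}(r)\ge D-1$.

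\begin{thm}\label{thm:max}
Fix $r\in(0,1)$. As $p\to\infty$ we have, uniformly in $k\ge2p$,
\[
\nu_{k,p}(r)/D\to1\qquad\text{and}\qquad\nu_{k,p}(r)-D\to+\infty .
\]
\end{thm}

Let $\mathcal F$ be the standard fundamental domain of $\PSL_2(\Z)$, and let $n_{\mathcal F}(f)$ be the number of zeros of $f$ in $\mathcal F\cup\{\infty\}$, with the usual weights at the elliptic points. J.-W.~van Ittersum and B.~Ringeling \cite[Question~1]{IR22} asked whether $n_{\mathcal F}(f)\le D-1$ for all $f\in\QM$ that are not divisible by $E_4$, and whether similar bounds hold in the translates of $\mathcal F$.

\begin{cor}\label{cor:IR}
Let $\Ga=\PSL_2(\Z)$ and $\eps,M>0$. If $p$ is large enough and $k\ge2p$, then $n_{\mathcal F}(f)\le(1+\eps)D$ for all non-zero $f\in\QM$, while $n_{\mathcal F}(f)>D+M$ for some $f\in\QM$ not divisible by $E_4$.
\end{cor}

Both halves of Theorem~\ref{thm:max} come from one inequality. It says that the elements of $\QM$ grow no faster than polynomials in $q$ of degree about $D$.

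\begin{thm}\label{thm:growth}
Let $r,R\in(0,1)$ and $\eps>0$. If $p$ is large enough, then for all $k\ge2p$ and all non-zero $f\in\QM$ we have
\[
\max_{|q|\le R}\log|f|\le\frac1{2\pi}\int_0^{2\pi}\log|f(re^{it})|\,dt+(1+\eps)D\log\frac1r .
\]
\end{thm}

The link between critical points and polymorphic functions is due to H.~Saber and A.~Sebbar \cite{SS12}. For Eisenstein series the real locus was studied by Z.~Chen and C.-S.~Lin \cite{CL19, CL24} and by S.~Gun and J.~Oesterl\'e \cite{GO22}. Van Ittersum and Ringeling \cite{IR22} counted the zeros in each translate of $\mathcal F$ for forms of depth one with real coefficients. In higher depth they considered the function $s$ and showed that the count takes only finitely many values. Sebbar \cite{Se26} recently determined the asymptotic behavior of $N_f$ for $f=E_2$; see \cite{KS26} for a special family of higher depth. The idea of integrating divisors against the Poisson kernel, as in \eqref{eq:mu}, comes from the theory of harmonic currents of foliations. B.~Deroin and R.~Dujardin \cite{DD17} used it to compute the mean covering degree of developing maps of projective structures. Theorem~\ref{thm:val} is an intersection formula of the same kind.

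The question in \cite{IR22} generalizes one of M.~Kaneko and M.~Koike \cite{KK06} about the single zero at $q=0$. For this zero F.~Pellarin \cite{Pe20} proved the bound $D-1$ if $p\le4$. His Wronskian argument gives $(p+1)k/12$ in general, which is about $2D$ if $k=2p$. Zeros in a disk are the subject of general estimates for trajectories of polynomial vector fields (see \cite{BS26}). These concern the order of growth in the degree, whereas Theorem~\ref{thm:max} identifies the leading constant and shows that it cannot be improved to a bound $D+O(1)$.

Section~\ref{sec:equi} collects equivariance properties, and Section~\ref{sec:horo} derives a counting lemma from the equidistribution of horocycles. Theorems~\ref{thm:val} and~\ref{thm:count} are proved in Sections~\ref{sec:mass} and~\ref{sec:count}. The main step towards Theorem~\ref{thm:growth} is in Section~\ref{sec:poly}: near the circle that corresponds to real $\la$, the polynomial $F(\tau,\cdot)$ behaves as if its degree were $p(k-p)/k$ instead of $p$. Section~\ref{sec:growth} combines this with interpolation along a $\Ga$-orbit. Section~\ref{sec:many} produces forms with many zeros, and Section~\ref{sec:rem} contains an example and some open points.

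\section{Equivariance properties}\label{sec:equi}

Let $f\in\QM$ be non-zero. Since $g\tau-g\la=(\tau-\la)/((c\tau+d)(c\la+d))$, we have
\begin{equation}\label{eq:slash}
(F|g)_\la(\tau)=(c\tau+d)^{-k}F_{g\la}(g\tau)\quad\text{for }g\in\PSL_2(\R).
\end{equation}
Hence
\[
\Phi(\tau,\la)\coloneqq\im(\tau)^{k/2}|F_\la(\tau)|
\]
satisfies $\Phi(\ga\tau,\ga\la)=\Phi(\tau,\la)$ for $\ga\in\Ga$. Replacing $F$ by $F|g$ replaces $\Phi(\tau,\la)$ by $\Phi(g\tau,g\la)$.

\begin{lem}\label{lem:Z}
For each $\la\in\wR$ the function $F_\la$ is not identically zero. Its divisor $Z_\la$, regarded as a measure on $\H$, depends continuously on $\la$ in the vague topology, and $\ga_*Z_\la=Z_{\ga\la}$ for $\ga\in\Ga$.
\end{lem}

\begin{proof}
For $\la\in\R$ and $n\in\Z$ we have $F_\la(\tau+n)=F(\tau,1/(\tau+n-\la))$. If $F_\la$ vanished identically, each polynomial $F(\tau,\cdot)$ would have infinitely many roots. The other statements follow from Hurwitz's theorem and \eqref{eq:slash}.
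\end{proof}

For $\tau=x+iy$ it is convenient to replace $\la$ by the variable
\[
w(\tau,\la)\coloneqq\frac{\la-\overline\tau}{\la-\tau}=1-\frac{2iy}{\tau-\la}.
\]
Then $\Phi(\tau,\la)=|Q_\tau(w(\tau,\la))|$, where
\[
Q_\tau(w)\coloneqq y^{k/2}F\Big(\tau,\frac{1-w}{2iy}\Big)
\]
is a polynomial of degree at most $p$. The map $w(\tau,\cdot)$ sends $\wR$ onto the unit circle, and the measure $P(\tau,\la)\,d\la$ to normalized arc length. For $\la\in\H$ the number $1/|w(\tau,\la)|$ is the pseudo-hyperbolic distance of $\tau$ and $\la$.

We write $\omega$ for hyperbolic area, $\nabla$ for the hyperbolic gradient, and $L\coloneqq y^2(\partial_x^2+\partial_y^2)$. As a function of $\tau$ the Poisson kernel satisfies
\begin{equation}\label{eq:P}
LP=0,\qquad|\nabla P|=P,\qquad P(g\tau,g\la)|g'(\la)|=P(\tau,\la).
\end{equation}
In particular, $\mu_f$ is $\Ga$-invariant. We fix a continuous function $\beta\ge0$ on $\H$ with $\sum_{\ga\in\Ga}\beta\circ\ga=1$. Integration over $S$ with respect to an invariant measure is the same as integration against $\beta$ over $\H$.

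By Shimizu's lemma, each element of $\Ga\setminus\Ga_\infty$ has $|c|\ge1$. If $\ga$ has bottom row $(c,d)$, then $w(\tau,\ga^{-1}\infty)=(c\overline\tau+d)/(c\tau+d)$. So for different cosets $\Ga_\infty\ga_1$ and $\Ga_\infty\ga_2$ we get
\begin{equation}\label{eq:sep}
\begin{split}
|w(\tau,\ga_1^{-1}\infty)-w(\tau,\ga_2^{-1}\infty)|&=\frac{2y\,|c_1d_2-c_2d_1|}{|c_1\tau+d_1|\,|c_2\tau+d_2|}\\
&\ge2\sqrt{\im(\ga_1\tau)\im(\ga_2\tau)} .
\end{split}
\end{equation}

Finally, $D=\sum_{j=0}^p\dim M_{k-2j}$, where $M_l$ is the space of modular forms of weight $l$ (see \cite[Section~5.3]{Za08}), and $\dim M_l=lA/(4\pi)+O(1)$ by the Riemann--Roch theorem. Hence as $p\to\infty$ we have, uniformly in $k\ge2p$,
\begin{equation}\label{eq:dim}
D\sim D_0(k,p)\coloneqq\frac{A}{4\pi}\,p(k-p)\qquad\text{and}\qquad k=o(D).
\end{equation}

\section{Auxiliary results about horocycles}\label{sec:horo}

We identify $(\tau,\la)\in\H\times\wR$ with the unit tangent vector at $\tau$ that points to $\la$. Then $P(\tau,\la)\,d\la\,d\omega(\tau)$ is the Liouville measure. We use the equidistribution of arcs of long closed horocycles in the following form (see \cite{St04}, and \cite{EM93} for the derivation of such results from mixing).

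\begin{prop}\label{prop:horo}
Let $\Xi$ be a continuous $\Ga$-invariant function on $\H\times\wR$ whose support is compact modulo $\Ga$. Then for each bounded interval $I$,
\[
\lim_{y\to0}\int_I\Xi(x+iy,\infty)\,dx=\frac{|I|}{A}\int_\H\int_\R\beta(z)\,\Xi(z,\la)P(z,\la)\,d\la\,d\omega(z).
\]
\end{prop}

Let $\Omega(I,T)\coloneqq\{\tau\in\H:\re(\tau)\in I,\ \im(\tau)\ge1/T\}$.

\begin{lem}\label{lem:count}
Let $\xi_\la$, $\la\in\wR$, be a vaguely continuous family of positive Radon measures on $\H$ with $\ga_*\xi_\la=\xi_{\ga\la}$ for $\ga\in\Ga$. Suppose that their supports lie over a fixed compact subset of $S$. Then
\[
\lim_{T\to\infty}\frac{\xi_\infty(\Omega(I,T))}{T}=\frac{|I|}{A}\,\mathfrak m,\quad\text{where }\ \mathfrak m\coloneqq\int_\R\int_\H\beta(\tau)P(\tau,\la)\,d\xi_\la(\tau)\,d\la .
\]
\end{lem}

\begin{proof}
Let $\kappa(z,\tau)\ge0$ be a continuous function of the hyperbolic distance of $z$ and $\tau$ that vanishes at distance $\ge\eps$ and has $\int\kappa(z,\tau)\,d\omega(z)=1$. Proposition~\ref{prop:horo} applies to $\Xi(z,\la)\coloneqq\int\kappa(z,\tau)\,d\xi_\la(\tau)$. The measure
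\[
\kappa(z,\tau)P(z,\la)\,d\xi_\la(\tau)\,d\omega(z)\,d\la
\]
is invariant under the diagonal action of $\Ga$, and so $\beta(z)$ and $\beta(\tau)$ have the same integral with respect to it. The integral of $\beta(\tau)$ is $\mathfrak m$, by the mean value property of $P(\cdot,\la)$. Thus the double integral in Proposition~\ref{prop:horo} equals $\mathfrak m$, and
\[
J(I,T)\coloneqq\int_{\Omega(I,T)}\Xi(z,\infty)\,d\omega=\int_0^T\!\!\int_I\Xi(x+i/t,\infty)\,dx\,dt=\frac{|I|\mathfrak m}{A}T+o(T).
\]

Let $I'$ be a slightly smaller and $I''$ a slightly larger interval concentric with $I$. The hyperbolic disk of radius $\eps$ about $\tau$ lies between the heights $e^{\pm\eps}\im(\tau)$, and its Euclidean diameter tends to $0$ with $\im(\tau)$. Above any fixed height, $\xi_\infty$ has finite mass per period and its support has bounded height. Therefore
\[
J(I',e^{-\eps}T)-O(1)\le\xi_\infty(\Omega(I,T))\le J(I'',e^{\eps}T)+O(1).
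\]
We let $T\to\infty$, and then $\eps\to0$ and $I',I''\to I$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $\tau_0\in\H$, and let $\varpi$ be a positive continuous function on $\R/\Z$ with integral $1$. Let $\mathcal G(T)$ be the set of all $\ga\in\Ga_\infty\backslash\Ga$ with
\[
T\,\varpi(\re(\ga\tau_0))\im(\ga\tau_0)\ge1 .
\]
Then $\#\mathcal G(T)\sim T/A$ as $T\to\infty$, and the points $w(\tau_0,\ga^{-1}\infty)$, $\ga\in\mathcal G(T)$, become equidistributed on the unit circle.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be continuous on the unit circle. We apply Lemma~\ref{lem:count} to
$\xi_\la\coloneqq\sum_{\ga\in\Ga}\varphi(w(\tau_0,\ga^{-1}\la))\,\delta_{\ga\tau_0}$.
By \eqref{eq:P}, the number $\mathfrak m$ is the mean value of $\varphi$. Approximating $\varpi$ from above and below by step functions, we obtain
\[
\sum_{\ga\in\mathcal G(T)}\varphi(w(\tau_0,\ga^{-1}\infty))=\mathfrak mT/A+o(T).\qedhere
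\]
\end{proof}

\section{The mass of the real locus}\label{sec:mass}

Let $u\coloneqq\log\Phi$. For a polynomial $Q\ne0$ of degree at most $p$, let $\|Q\|$ be its maximum modulus on the unit circle. By factoring $Q$ one sees that the mean of $\log(\|Q\|/|Q|)$ over this circle is at most $p\log2$. Hence
\begin{equation}\label{eq:mahler}
\int_\R\big|\log|Q(w(\tau,\la))|\big|\,P(\tau,\la)\,d\la\le\big|\log\|Q\|\big|+p\log2 .
\end{equation}
The function $\log\|Q_\tau\|$ has only isolated logarithmic singularities. So
\[
U(\tau)\coloneqq\int_\R u(\tau,\la)P(\tau,\la)\,d\la,\qquad V(\tau)\coloneqq\int_\R u(\tau,\la)\nabla P(\tau,\la)\,d\la
\]
define a locally integrable function and a locally integrable vector field on $\H$. Both are $\Ga$-invariant by \eqref{eq:P}.

\begin{lem}\label{lem:green}
For each smooth function $\chi$ on $S$ with compact support,
\[
2\pi\int_S\chi\,d\mu_f-\frac k2\int_S\chi\,d\omega=\int_S\big(U\,L\chi+2\langle V,\nabla\chi\rangle\big)\,d\omega .
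\]
\end{lem}

\begin{proof}
For fixed $\la\in\R$ we have $(Lu)\,\omega=2\pi Z_\la-\frac k2\omega$ in the sense of distributions. We test this against $\varphi P(\cdot,\la)$, where $\varphi\in C_c^\infty(\H)$. Since $LP=0$, we get
\[
2\pi\int\varphi P\,dZ_\la-\frac k2\int\varphi P\,d\omega=\int u\,\big(P\,L\varphi+2\langle\nabla P,\nabla\varphi\rangle\big)\,d\omega .
\]
Integration over $\la$ gives the stated formula with $\H$ and $\varphi$ in place of $S$ and $\chi$. All objects in it are $\Ga$-invariant, and so it descends to $S$ by a partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Consider a cusp in the coordinate $\tau=x+iy$ given by its scaling map, and write
\begin{equation}\label{eq:G}
(F|\sigma)(\tau,X)=q^{m_\sigma}G(q,X),\quad\text{where }G(0,\cdot)\ne0 .
\end{equation}
Then $u=-2\pi m_\sigma y+\log|Q(w(\tau,\la))|$ with $Q(w)=y^{k/2}G(q,(1-w)/(2iy))$. For large $y$, the coefficients of $G(q,\cdot)$ are bounded and one of them is bounded away from $0$. Hence $\log\|Q\|=O(\log y)$. Since $\int P\,d\la=1$ and $\int\nabla P\,d\la=0$, it follows from \eqref{eq:P} and \eqref{eq:mahler} that
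\[
U=-2\pi m_\sigma y+O(\log y),\qquad|V|=O(\log y).
\]

Fix a smooth non-increasing function $\chi_0$ that equals $1$ on $(0,1]$ and $0$ on $[2,\infty)$. For large $Y$ let $\chi=\chi_0(y/Y)$ in each cusp, and $\chi=1$ on the rest of $S$. Then $L\chi$ and $|\nabla\chi|$ are uniformly bounded and supported on a set of area $O(1/Y)$. In each cusp we have $\int y\,L\chi\,d\omega=\int y\,\partial_y^2\chi\,dy=1$. So the right-hand side in Lemma~\ref{lem:green} is $-2\pi m(f)+O(Y^{-1}\log Y)$. The statement follows by monotone convergence as $Y\to\infty$.
\end{proof}

\section{Zeros near the real axis}\label{sec:count}

Lemma~\ref{lem:count} counts the zeros that lie over a compact part of $S$. We have to show that few zeros escape into the cusps. In this section, constants may depend on $f$. We fix a cusp, take $G$ from \eqref{eq:G}, and put $G_\la(\tau)\coloneqq G(q,1/(\tau-\la))$ for $\la\in\R$.

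\begin{lem}\label{lem:cusp}
There are constants $Y_0,C\ge2$, independent of $\la\in\R$, such that each zero of $G_\la$ with $\im(\tau)\ge Y_0$ satisfies
\begin{equation}\label{eq:loght}
\im(\tau)\le C\log|\tau-\la| ,
\end{equation}
and such that for $\rho\ge C$ there are at most $C\rho\log^2\rho$ zeros with $\im(\tau)\ge Y_0+1$ and $|\tau-\la|\le\rho$.
\end{lem}

\begin{proof}
For small $X$ and $q$ we have $|G(0,X)|\ge|X|^p/C_0$ and $|G(q,X)-G(0,X)|\le C_0|q|$, where $C_0$ is a large constant. So if $Y_0$ is large and $\im(\tau)\ge Y_0$, then
\[
C_0^{-1}|\tau-\la|^{-p}-C_0e^{-2\pi\im(\tau)}\le|G_\la(\tau)|\le C_0 .
\]
This implies \eqref{eq:loght}.

Let $\rho$ be large and $H\coloneqq C_1\log\rho$ with a large constant $C_1$. The zeros in question lie below height $H$. At the points $\tau_n\coloneqq\la+n+iH$, where $n\in\Z$ and $|n|\le\rho+1$, we have $\log(C_0/|G_\la(\tau_n)|)=O(\log\rho)$. By the Poisson--Jensen inequality this bounds the sum, over the zeros of $G_\la$, of the Green function of $\{\im(\tau)>Y_0\}$ with pole $\tau_n$. A zero with $|\re(\tau-\tau_n)|\le1$ and $Y_0+1\le\im(\tau)\le H$ contributes at least a constant multiple of $1/H$ to this sum. So there are $O(\log^2\rho)$ such zeros for each $n$.
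\end{proof}

\begin{lem}\label{lem:tail}
If $Y$ is large, then for all $T>0$ the number of zeros of $f$ in $\Omega([0,1),T)$ that are equivalent to a point $\sigma\tau$ with $\im(\tau)>Y$ is $O(TY^{-1/4})$.
\end{lem}

\begin{proof}
Up to an integer translation, such a zero has the form $g\tau$, where $\im(\tau)>Y$ and $g$ belongs to a fixed system of representatives of $\Ga_\infty\backslash\Ga\sigma/\Ga_\infty$. Let $(c,d)$ with $c\ge0$ be the bottom row of $g$. The case $c=0$ does not occur for large $Y$, because $f$ has no zeros with $q\ne0$ close to $0$.

For $c>0$ the set $g(\{\im(\tau)>1\})$ is a disk of diameter $c^{-2}$ tangent to $\R$. By Shimizu's lemma these disks and their integer translates are pairwise disjoint. Hence $c\ge1$, and the points of tangency of those with $c\le t$ are at least $t^{-2}$ apart. So there are $O(t^2)$ representatives with $c\le t$.

Fix $g$, and let $\la\coloneqq-d/c$ and $B\coloneqq T/c^2$. By \eqref{eq:slash} the point $\tau$ is a zero of $G_\la$. The condition $\im(g\tau)\ge1/T$ means that $|\tau-\la|^2\le B\im(\tau)$. This gives $Y\le|\tau-\la|\le B$, and then $|\tau-\la|^2\le CB\log B$ by \eqref{eq:loght}. By Lemma~\ref{lem:cusp}, the element $g$ accounts for $O(B^{3/4})$ zeros, and for none unless $c^2\le T/Y$. Summing over $g$ we obtain
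\[
O\Big(T^{3/4}\sum_{g:\ c^2\le T/Y}c^{-3/2}\Big)=O\big(T^{3/4}(T/Y)^{1/4}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $\chi\ge0$ has compact support, then \eqref{eq:equi} follows from Lemmas~\ref{lem:Z} and~\ref{lem:count} with $\xi_\la=\chi Z_\la$. It extends to bounded continuous $\chi$ by Lemma~\ref{lem:tail} and the finiteness of $\mu_f(S)$. Taking $\chi=1$ and using Theorem~\ref{thm:val}, we find the limit of $yN_f(y)$.

Now let $\Ga=\PSL_2(\Z)$, and let $\mathcal F$ contain exactly one point of each orbit. For $v=(c,d)\in\R^2\setminus\{0\}$ let $n(v)$ be the number of zeros $\tau\in\mathcal F$ of $F_{-d/c}$ with $|c\tau+d|^2\le\im(\tau)$, with the usual weights at the elliptic points. By \eqref{eq:slash},
\begin{equation}\label{eq:prim}
N_f(1/T)=\frac12\sum_{v\in\Z^2\text{ primitive}}n(v/\sqrt T).
\end{equation}
On $\{|\re(\tau)|<1,\ \im(\tau)>1/2\}$ the family $F_\la$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ (see \cite{DM94}). So the finite fibers of these functions have uniformly bounded cardinality. This also bounds the multiplicities of their zeros. Hence $n$ takes finitely many values, each on a definable set.

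For $\tau\in\mathcal F$ we have $|c\tau+d|^2\ge|v|^2/2$. By \eqref{eq:loght}, the points with $n(v)\ne0$ and $c\ne0$ therefore satisfy $|v|^2\le C'\log(2+|v|/|c|)$. Those with $c=0$ form a bounded set. So if $C''$ is large and $\rho\coloneqq C''\sqrt{\log T}$, then the set $\{n\ne0,\ |v|>\rho\}$ has area $O(1/T)$ and does not meet $\Z^2/\sqrt T$.

We now use Davenport's lemma for definable families \cite{BW14}: if a member of a definable family of plane sets lies in a disk of radius $t\ge1$, then its area and its number of integer points differ by $O(t)$. For integers $1\le l\le\rho\sqrt T$ this gives
\[
\sum_{v\in\Z^2\setminus\{0\}}n(lv/\sqrt T)=\frac T{l^2}\int_{\R^2}n+O\Big(\frac{\rho\sqrt T}{l}\Big).
\]
For larger $l$ the sum vanishes. By M\"obius inversion, \eqref{eq:prim} is a constant multiple of $T$ up to an error $O(T^{1/2}\log^{3/2}T)$. The constant was determined in the first paragraph, and \eqref{eq:err} follows.
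\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eis}]
The form $f=E_k^{(n)}$ has weight $k+2n$. The leading coefficient of $F$ is a non-zero multiple of $E_k$ if $k\ge4$, and a non-zero constant if $k=2$. Hence $m(f)=0$, and \eqref{eq:err} applies.
\end{proof}

\section{Auxiliary results about polynomials}\label{sec:poly}

A polynomial of degree $p$ that is bounded by $1$ on the unit circle can be as large as $|w|^p$ outside. Near the circle the polynomials $Q_\tau$ obey a better bound, because $F$ is holomorphic in $\tau$.

\begin{prop}\label{prop:BW}
Let $k\ge2p>0$ and $b\coloneqq p(k-p)/k$. Let $F(\tau,X)$ be a polynomial of degree at most $p$ with holomorphic coefficients such that $\Phi\le1$ on $\H\times\wR$. Then
\[
|Q_\tau(w)|\le\Big(\frac{1+|w|}{2}\Big)^{2b}\quad\text{for }\tau\in\H,\ |w|\ge1 .
\]
\end{prop}

\begin{proof}
Let $\psi(z)\coloneqq i(1+z)/(1-z)$ and $0\le a<1$. The function
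\[
h(z)\coloneqq z^p(1-az)^{-k}F\Big(\psi(az),\frac{(1-az)(1-z)}{2i(a-1)z}\Big)
\]
is holomorphic on the closed unit disk. The second argument of $F$ equals $1/(\psi(az)-\psi(z))$, and so
\[
|h(z)|=|z|^p(1-a^2|z|^2)^{-k/2}\,\Phi(\psi(az),\psi(z)).
\]
For $|z|=1$ we have $\psi(z)\in\wR$. Thus the maximum principle gives
\begin{equation}\label{eq:disc}
\Phi(\psi(at),\psi(t))\le t^{-p}\Big(\frac{1-a^2t^2}{1-a^2}\Big)^{k/2}\quad\text{for }0<t<1 .
\end{equation}

Given $R>1$ and $t\in[1/R,1)$, we take $a\coloneqq(Rt-1)/(t(R-t))\in[0,1)$. Then $\psi(at)$ and $\psi(t)$ have pseudo-hyperbolic distance $1/R$. The group $\PSL_2(\R)$ acts transitively on pairs of points at this distance, and our hypothesis also holds for each $F|g$. So the right-hand side of \eqref{eq:disc} bounds $|Q_\tau(w)|$ for all $\tau\in\H$ and $|w|=R$. Inserting the value of $a$, we get
\[
|Q_\tau(w)|\le t^{k-p}\Big(\frac{R^2-1}{2Rt-1-t^2}\Big)^{k/2}.
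\]
By continuity this is also true for $t=1$.

Write $R=e^v$ and choose $t=e^{-\theta v}$ with $\theta\coloneqq1-2p/k\in[0,1)$. Then
\[
|Q_\tau(w)|\le\Big(\frac{R^{1-\theta^2}\sinh v}{R-\cosh\theta v}\Big)^{k/2}.
\]
Since $\cosh\theta v-1\le\theta^2(\cosh v-1)$, we have
\[
\frac{R-\cosh\theta v}{\sinh v}\ge1+(1-\theta^2)\tanh\frac v2\ge\Big(1+\tanh\frac v2\Big)^{1-\theta^2}=\Big(\frac{2R}{1+R}\Big)^{1-\theta^2}.
\]
The statement follows, because $(1-\theta^2)k/2=2b$.
\end{proof}

A polynomial with this bound cannot be very small at substantially more than $b$ well-distributed points. The proof is the classical argument for interpolation at equidistributed nodes (see \cite[Chapter~VII]{Wa60}).

\begin{lem}\label{lem:sample}
Fix $c>0$ and $\eta\in(0,1]$. Suppose that along a sequence of integers $n\to\infty$ we are given points $w_1,\dots,w_n$ on the unit circle that have mutual distances at least $c/n$ and become equidistributed. Suppose we are also given $0\le b\le n/(1+\eta)$ and a polynomial $Q$ with $\|Q\|=1$ and $|Q(w)|\le((1+|w|)/2)^{2b}$ for $|w|\ge1$. Then $\max_j|Q(w_j)|\ge e^{-o(n)}$.
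\end{lem}

\begin{proof}
Let $W(w)\coloneqq\prod_j(w-w_j)$ and $R\coloneqq e^\eta$. We claim that uniformly for $|w|=1$, $|z|=R$, and all $j$,
\begin{equation}\label{eq:W}
\Big|\frac{W(w)}{w-w_j}\Big|\le e^{o(n)},\qquad|W'(w_j)|\ge e^{-o(n)},\qquad|W(z)|\ge R^ne^{-o(n)} .
\end{equation}
The last bound is immediate from equidistribution. For the others, fix $\delta\in(0,1)$ and put $\ell(z)\coloneqq\log\max(|z|,\delta)$. Then $\frac1n\sum_i\ell(w-w_i)$ converges uniformly on the unit circle to a constant $a_\delta\ge0$, and $a_\delta\to0$ as $\delta\to0$. This gives the first bound. On each of the two half-circles starting at $w_j$, the $l$th node has distance at least $cl/(2n)$ from $w_j$. Hence
\[
\log|W'(w_j)|\ge\sum_{i=1}^n\ell(w_j-w_i)-2\sum_{l\ge1}\log^+\frac{2\delta n}{cl}\ge-o(n)-\frac{4\delta n}{c}.
\]
As $\delta$ is arbitrary, the second bound follows.

We now evaluate Hermite's formula
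\[
Q(w)=\sum_j\frac{W(w)\,Q(w_j)}{(w-w_j)W'(w_j)}+\frac{W(w)}{2\pi i}\int_{|z|=R}\frac{Q(z)\,dz}{W(z)(z-w)}
\]
at a point of the unit circle where $|Q(w)|=1$. We have $(1+R)/2=e^{\eta/2}\cosh(\eta/2)\le e^{\eta/2+\eta^2/8}$. So for $|z|=R$,
\[
|Q(z)|R^{-n}\le\exp\big(b(\eta+\eta^2/4)-n\eta\big)\le\exp(-3\eta^2n/8).
\]
By \eqref{eq:W} the integral term tends to $0$, and the sum is at most $e^{o(n)}\max_j|Q(w_j)|$ in modulus.
\end{proof}

\section{Growth of quasimodular forms}\label{sec:growth}

We first treat forms for which $\Phi$ attains its maximum over a fixed compact set.

\begin{prop}\label{prop:key}
Let $K\subseteq\H$ be compact and $Y,\eps>0$. The following is true for all large $p$ and all $k\ge2p$. If $f\in\QM$ satisfies $\Phi\le1$ on $\H\times\wR$, with equality at a point of $K\times\wR$, then
\[
\int_0^1\log\Phi(x+iY,\infty)\,dx\ge-2\pi Y(1+\eps)D_0(k,p).
\]
\end{prop}

\begin{proof}
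Suppose there is a sequence of counterexamples with $p\to\infty$. We omit the index, and all statements refer to sufficiently late terms of the sequence. Let $b\coloneqq p(k-p)/k$. Then $p/2\le b\le k$ and $D_0(k,p)=Akb/(4\pi)$. Choose $\tau_*\in K$ with $\|Q_{\tau_*}\|=1$. We may assume that $\tau_*\to\tau_0$. The function $\psi(x)\coloneqq-\log\Phi(x+iY,\infty)$ is non-negative, and
\begin{equation}\label{eq:Lambda}
\Lambda\coloneqq\int_0^1\psi\,dx\ge\tfrac12(1+\eps)YAkb .
\end{equation}
Fix $\eta\in(0,1]$ with $(1+\eta)^6\le1+\eps$.

We first show that $\Phi(\cdot,\infty)$ is exponentially small down to heights of order $1/b$. Consider the harmonic function in the strip $0<t<H$ with boundary values $0$ for $t=0$ and $\psi(x)$ for $t=H$. It equals $\frac tH(\Theta_{t,H}*\psi)(x)$, where the convolution is on $\R/\Z$ and
\[
\Theta_{t,H}(x)\coloneqq\frac{\sin(\pi t/H)}{2t}\sum_{l\in\Z}\frac1{\cosh(\pi(x+l)/H)+\cos(\pi t/H)} .
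\]
These kernels have integral $1$. As $(t,H)\to(0,Y)$ they converge uniformly to a positive continuous function $\Theta$. The functions $\Theta*\psi/\Lambda$ are equicontinuous, have integral $1$, and lie between $\min\Theta$ and $\max\Theta$. Passing to a subsequence, we may assume that they converge uniformly to a positive function $\varpi$ with integral $1$.

For $0<y<Y$ let $y_1\coloneqq y/(1+\eta)$. The periodic subharmonic function $\log(y_1^{k/2}|f|)$ is at most $0$ at height $y_1$ and at most $-\psi$ at height $Y$. So its value at $x+iy$ is at most
\[
-\frac{y-y_1}{Y-y_1}\,(\Theta_{y-y_1,Y-y_1}*\psi)(x)\le-\frac{\eta y}{(1+\eta)Y}\cdot\frac{\Lambda\varpi(x)}{1+\eta},
\]
provided that $y\le y_0$. Here $y_0>0$ depends only on $Y$ and $\eta$. By \eqref{eq:Lambda},
\[
\log\Phi(x+iy,\infty)\le\frac{k\eta}2\Big(1-(1+\eta)^4Ab\,\varpi(x)y\Big).
\]
With $T\coloneqq(1+\eta)^2Ab$ we conclude that
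\begin{equation}\label{eq:small}
\Phi(x+iy,\infty)\le e^{-k\eta^2/2}\quad\text{if }y\le y_0\text{ and }T\varpi(x)y\ge\frac1{1+\eta}.
\end{equation}

Now take the set $\mathcal G(T)$ of Lemma~\ref{lem:orbit} and remove the boundedly many cosets with $\im(\ga\tau_0)>y_0/2$. Let $\ga_1,\dots,\ga_n$ be the remaining ones. Then $n\sim(1+\eta)^2b$, and so $(1+\eta)b\le n\le5k$. The hyperbolic distance of $\ga_j\tau_*$ and $\ga_j\tau_0$ tends to $0$ uniformly in $j$. Hence all points $\ga_j\tau_*$ satisfy the conditions in \eqref{eq:small}.

Put $w_j\coloneqq w(\tau_*,\ga_j^{-1}\infty)$. These points become equidistributed by Lemma~\ref{lem:orbit}, because $w(\tau_*,\cdot)\to w(\tau_0,\cdot)$ uniformly on $\wR$. By \eqref{eq:sep} their mutual distances are at least $c/n$ for a fixed $c>0$. So by Proposition~\ref{prop:BW} we can apply Lemma~\ref{lem:sample} to $Q=Q_{\tau_*}$. On the other hand, \eqref{eq:small} gives
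\[
|Q_{\tau_*}(w_j)|=\Phi(\tau_*,\ga_j^{-1}\infty)=\Phi(\ga_j\tau_*,\infty)\le e^{-n\eta^2/10}
\]
for all $j$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:compact}
Let $f\in\QM$ be non-zero, and suppose that $m_\sigma\ge\delta k>0$ at each cusp. Then $\Phi$ attains its supremum over $\H\times\wR$ at a point of $K\times\wR$, where the compact set $K\subseteq\H$ depends only on $\Ga$ and $\delta$.
\end{lem}

\begin{proof}
For a given cusp let $M(y)$ be the maximum of $|(F|\sigma)(\tau,X)|$ for $\im(\tau)=y$ and $|1-2iyX|\le1$. By the maximum principle in $X$, the maximum of $\Phi$ at height $y$ in this cusp is $y^{k/2}M(y)$. The disks $\{|1-2iyX|\le1\}$ shrink as $y$ increases. So the Schwarz lemma in $q$, for fixed $X$, gives $M(y)\le e^{-2\pi m_\sigma(y-y')}M(y')$ for $y\ge y'$. Hence $y^{k/2}M(y)$ is non-increasing for $y\ge1/(4\pi\delta)$. The statement follows from the $\Ga$-invariance of $\Phi$.
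\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix a non-zero cusp form $h$ for $\Ga$ of some even weight $l$. After increasing $R$ we may assume that $h$ has no zeros on $|q|=R$. Let $j\coloneqq\lceil\eps k/l\rceil$ and $\tilde f\coloneqq fh^j$. This form has depth at most $p$, and for large $k$ its weight is $\tilde k=k+jl\le(1+2\eps)k$. So $D_0(\tilde k,p)\le(1+4\eps)D_0(k,p)$.

Lemma~\ref{lem:compact} applies to $\tilde f$ with $\delta$ depending only on $\eps$ and $l$. After multiplying $f$ by a constant, we may therefore apply Proposition~\ref{prop:key} to $\tilde f$ with $e^{-2\pi Y}=r$. Since $|\tilde f(\tau)|\le\im(\tau)^{-\tilde k/2}$ and $\log|f|=\log|\tilde f|-j\log|h|$, we obtain
\begin{gather*}
\max_{|q|=R}\log|f|\le Ck,\\
\frac1{2\pi}\int_0^{2\pi}\log|f(re^{it})|\,dt\ge-(1+\eps)(1+4\eps)D_0(k,p)\log\frac1r-Ck .
\end{gather*}
Here $C$ does not depend on $f$, $k$, or $p$. As $\eps$ is arbitrary, the statement follows from \eqref{eq:dim}.
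\end{proof}

\section{Forms with many zeros}\label{sec:many}

Theorem~\ref{thm:growth} forces a form with about $D$ zeros in a disk to resemble the Blaschke product with these zeros. The form depends holomorphically on its zeros, but the Blaschke product does not. We will see that this is possible only if further zeros appear.

Suppose that $f$ has exactly the zeros $z_1,\dots,z_N$ in $\{|q|<r\}$. For $n\ge1$ we define $\pi_n\coloneqq\frac1N\sum_jz_j^n$, and we define $g_n$ by
\begin{equation}\label{eq:gn}
f(q)=\text{const}\cdot\prod_{j=1}^N(q-z_j)\cdot\exp\Big(N\sum_{n\ge1}g_n\frac{q^n}{n}\Big),\qquad|q|<r .
\end{equation}

\begin{lem}\label{lem:rigid}
Fix $r\in(0,1)$, $M>0$, and $n\ge1$. Then $g_n-\overline{\pi_n}\to0$ as $p\to\infty$, uniformly for all $k\ge2p$ and all non-zero $f\in\QM$ with $|N-D|\le M$.
\end{lem}

\begin{proof}
Let $B(q)\coloneqq\prod_j(q-z_j)/(1-\overline{z_j}q)$ and $h\coloneqq f/B$, where we normalize $f$ so that $h(0)=1$. By Jensen's formula, the mean of $\log|f|$ over $|q|=r$ is $N\log r$. So for fixed $R\in(r,1)$ Theorem~\ref{thm:growth} gives $\log|f|\le o(N)$ on $|q|=R$. Therefore
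\[
\max_{|q|\le R}\log|h|\le o(N)+N\log\frac{1-rR}{R-r}.
\]
The last logarithm tends to $0$ as $R\to1$. Hence $\log|h|\le o(N)$ in $\{|q|<r\}$. In this disk
\[
\frac1N\log h(q)=\sum_{n\ge1}(g_n-\overline{\pi_n})\frac{q^n}{n},
\]
and the statement follows from the Borel--Carath\'eodory inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Jensen's formula and Theorem~\ref{thm:growth}, for fixed $R\in(r,1)$ and large $p$ we have $\nu_{k,p}(r)\log(R/r)\le(1+\eps)D\log(1/r)$. Since $R$ can be taken close to $1$ and $\nu_{k,p}(r)\ge D-1$, the first statement follows.

Suppose that the second statement is false. Then there are $r_0\in(0,1)$ and an integer $M\ge0$ such that $\nu_{k,p}(r_0)\le D-1+M$ along a sequence of pairs $(k,p)$ with $p\to\infty$. Let $\kappa\in(0,1/2)$ be a small number, depending only on $M$, to be chosen below. The $M+2$ integers $\nu_{k,p}(\kappa^ir_0)$, $0\le i\le M+1$, are monotone in $i$ and lie in $[D-1,D-1+M]$. So two consecutive ones agree. Passing to a subsequence, we find fixed $r\in(0,1)$ and $m\in\{0,\dots,M\}$ such that
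\begin{equation}\label{eq:N}
N\coloneqq\nu_{k,p}(\kappa r)=\nu_{k,p}(r)=D-1+m .
\end{equation}

Choose a form with $N$ zeros $z_1^0,\dots,z_N^0$ in $\{|q|<\kappa r\}$. We move these points in $m+1$ groups of nearly equal size. For $t=(t_0,\dots,t_m)\in\C^{m+1}$ with $|t|\coloneqq\max_a|t_a|<1-\kappa$, put
\[
z_j(t)\coloneqq z_j^0+rt_a,\quad\text{where }a\equiv j\pmod{m+1}.
\]
Then $|z_j(t)|<r$. Let $\mathcal C$ be the set of all $t$ for which some non-zero $f\in\QM$ is divisible by $\prod_j(q-z_j(t))$. We have $0\in\mathcal C$.

The divisibility means that the divided differences $f[z_1(t),\dots,z_j(t)]$, $1\le j\le N$, vanish. This is a linear system with an $N\times D$ matrix that is holomorphic in $t$. For $t\in\mathcal C$ its rank is exactly $D-1$, since otherwise we could impose one more zero, contrary to \eqref{eq:N}. Hence $\mathcal C$ is a closed analytic set that is locally defined by $N-D+1=m$ minors. In particular, it has dimension at least $1$ at each of its points.

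By Cramer's rule, the solution $f$ can locally be chosen holomorphic in $t\in\mathcal C$. By \eqref{eq:N} it has no zeros in $\{|q|<r\}$ besides the $z_j(t)$. So the numbers $\pi_n$ and $g_n$ in \eqref{eq:gn} are holomorphic functions on $\mathcal C$, and so is
\[
\Psi\coloneqq\sum_{n=1}^{m+1}r^{-2n}\pi_ng_n .
\]
By Lemma~\ref{lem:rigid} we have $\Psi=\sum_nr^{-2n}|\pi_n|^2+o(1)$ uniformly on $\mathcal C$. From the definition of $z_j(t)$ it follows that
\[
\Psi(t)=\Sigma(t)+O_M(\kappa)+o(1),\quad\text{where }\ \Sigma(t)\coloneqq\sum_{n=1}^{m+1}\Big|\frac1{m+1}\sum_{a=0}^mt_a^n\Big|^2 .
\]
By Newton's identities, $\Sigma$ vanishes only at $t=0$. So $\Sigma\ge c_M>0$ for $|t|=1/2$, where $c_M$ depends only on $M$. If $\kappa$ was chosen small enough and $p$ is large, then $\re\Psi(0)<c_M/2$, while $\re\Psi>c_M/2$ at all points of $\mathcal C$ with $|t|=1/2$. This contradicts the maximum principle for $e^{-\Psi}$ on the analytic set $\mathcal C\cap\{|t|<1/2\}$, which has no isolated points.
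\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IR}]
The image of $\mathcal F\cup\{\infty\}$ in the $q$-plane contains $\{|q|<e^{-2\pi}\}$ and lies in $\{|q|<1/2\}$. So Theorem~\ref{thm:max} gives the upper bound, and also a form with more than $D+M$ zeros in $\{|q|<e^{-2\pi}\}$. By Rouch\'e's theorem all nearby forms have this property. For $p\ge2$ the space $\QM$ contains a monomial in $E_2$ and $E_6$. Hence the multiples of $E_4$ form a proper subspace, which we can avoid.
\end{proof}

\section{Remarks}\label{sec:rem}

1.~Let $f=E_4'$. By \cite{Bo25} we have
\[
s_4=\tau-\frac{6iE_4}{\pi(E_2E_4-E_6)},\qquad s_4'=-\frac{5(E_4^3-E_6^2)}{(E_2E_4-E_6)^2},
\]
and modulo $\PSL_2(\Z)$ the real locus of $s_4$ is a single curve, first studied in \cite{CL24}. Here $k=6$ and $m(f)=0$, so that $\mu_f(S)=1/2$. By \eqref{eq:dens} and Theorem~\ref{thm:count}, the critical points of $E_4$, ordered by height and reduced modulo $\PSL_2(\Z)$, equidistribute on this curve with respect to the probability measure
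\[
480\pi\im(\tau)\,\frac{|\Delta(\tau)|}{|E_4(\tau)|^2}\,|d\tau| .
\]

2.~If $f$ has exact depth $p\ge1$, then the leading coefficient of $F$ is a non-zero modular form of weight $k-2p$. By the classical valence formula, the atoms of $\mu_f$ and $m(f)$ add up to at most $(k-2p)A/(4\pi)$. So the non-atomic part of $\mu_f$ has mass at least $pA/(2\pi)$, and Theorem~\ref{thm:count} shows that $f$ has infinitely many inequivalent zeros. Special cases of this can be found in \cite{SS12, KS26}.

3.~Several questions remain open. The forms in Corollary~\ref{cor:IR} need not have real Fourier coefficients. The question in \cite{IR22} is stated without this restriction, but the theorems of that paper concern real forms, and we do not know whether the proposed bound holds for them. Our results do not decide the question of Kaneko and Koike either. Theorem~\ref{thm:max} does show that in large depth a bound $D-1$ at $q=0$ cannot extend to any fixed disk around this point. Finally, the proof of Theorem~\ref{thm:max} gives no rate, and the order of magnitude of $\nu_{k,p}(r)-D$ is unknown.

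\begin{thebibliography}{XXXX}

\bibitem[BW14]{BW14} F.~Barroero and M.~Widmer, \emph{Counting lattice points and o-minimal structures}, Int.\ Math.\ Res.\ Not.\ (2014), 4932--4957.

\bibitem[BS26]{BS26} G.~Binyamini and Y.~Salant, \emph{Sharp zero estimates for trajectories of polynomial vector fields}, Preprint, 2026, arXiv:2609.24148.

\bibitem[Bo25]{Bo25} M.~Bonk, \emph{Conformal maps and critical points of Eisenstein series}, Preprint, 2025, arXiv:2506.21471.

\bibitem[CL19]{CL19} Z.~Chen and C.-S.~Lin, \emph{Critical points of the classical Eisenstein series of weight two}, J.\ Differential Geom.\ 113 (2019), 189--226.

\bibitem[CL24]{CL24} Z.~Chen and C.-S.~Lin, \emph{Critical points of the Eisenstein series $E_4$ and application to the spectrum of the Lam\'e operator}, J.\ Spectr.\ Theory 14 (2024), 959--990.

\bibitem[DD17]{DD17} B.~Deroin and R.~Dujardin, \emph{Complex projective structures: Lyapunov exponent, degree, and harmonic dimension}, Duke Math.\ J.\ 166 (2017), 2643--2695.

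\bibitem[DM94]{DM94} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J.\ Math.\ 85 (1994), 19--56.

\bibitem[EM93]{EM93} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math.\ J.\ 71 (1993), 181--209.

\bibitem[GO22]{GO22} S.~Gun and J.~Oesterl\'e, \emph{Critical points of Eisenstein series}, Mathematika 68 (2022), 259--298.

\bibitem[IR22]{IR22} J.-W.~van Ittersum and B.~Ringeling, \emph{Critical points of modular forms}, arXiv:2204.00432.

\bibitem[KK06]{KK06} M.~Kaneko and M.~Koike, \emph{On extremal quasimodular forms}, Kyushu J.\ Math.\ 60 (2006), 457--470.

\bibitem[KS26]{KS26} K.~Kina and G.~Shin, \emph{Zeros of quasimodular forms defined by iterated sums}, Preprint, 2026, arXiv:2609.12729.

\bibitem[Pe20]{Pe20} F.~Pellarin, \emph{On extremal quasi-modular forms after Kaneko and Koike}, with an appendix by G.~Nebe, Kyushu J.\ Math.\ 74 (2020), 401--413.

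\bibitem[SS12]{SS12} H.~Saber and A.~Sebbar, \emph{On the critical points of modular forms}, J.\ Number Theory 132 (2012), 1780--1787.

\bibitem[Se26]{Se26} A.~Sebbar, \emph{Zeros of $E_2$, quasi-periods, and Schwarz maps}, Preprint, 2026, arXiv:2610.30025.

\bibitem[St04]{St04} A.~Str\"ombergsson, \emph{On the uniform equidistribution of long closed horocycles}, Duke Math.\ J.\ 123 (2004), 507--547.

\bibitem[Wa60]{Wa60} J.L.~Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}. 3rd ed., Amer.\ Math.\ Soc., Providence, RI, 1960.

\bibitem[Za08]{Za08} D.~Zagier, \emph{Elliptic Modular Forms and Their Applications}, in: The 1-2-3 of modular forms, Universitext, Springer, Berlin, 2008, pp.~1--103.

\end{thebibliography}
\end{document}
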